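\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[A slice theorem for CR structures]{A slice theorem for Cauchy-Riemann structures on compact contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Heis{\mathbb{H}}
\newcommand\Ball{\mathbb{B}}
\newcommand\G{\Gamma}
\newcommand\cD{\mathcal{D}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\Def{\mathrm{Def}}
\newcommand\id{\mathrm{id}}
\newcommand\loc{\mathrm{loc}}
\newcommand\dist{\operatorname{dist}}
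\newcommand\Ent{\operatorname{Ent}}
\newcommand\bdb{\bar\partial_b}
\newcommand\inter{\mathbin{\lrcorner}}
\newcommand\eps{\epsilon}

\begin{document}

\begin{abstract}
We prove that the action of the contact diffeomorphism group on the strongly pseudoconvex CR structures of a compact $(2n+1)$-manifold has a slice, in the sense of Ebin and Palais, at every smooth structure. There is no hypothesis of embeddability, and the standard sphere is included. One slice serves for $C^\infty$ and for all Folland-Stein spaces $\G^s$ with $s>n+1$. The theorem is false for $s=n+1$.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of a strongly pseudoconvex domain in $\C^{n+1}$ carries a contact distribution together with a complex structure on that distribution. The same data can be prescribed on an abstract compact manifold, and in dimension three they usually do not come from any embedding. Contact structures are stable under deformation. The local classification of such Cauchy-Riemann structures therefore amounts to describing the orbits of the contact diffeomorphism group of one fixed distribution.

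The model for such a description is Ebin's slice theorem for Riemannian metrics \cite{E}. It gives a normal form for metrics near a given one, and it says that two normal forms can be isometric only through an isometry of the given metric. The second assertion rests on properness of the action, as does the general theory of Palais \cite{P}. In CR geometry the action need not be proper, since the automorphism group of the sphere is not compact.

Bland and Duchamp \cite{BD} obtained a normal form near an embeddable structure in dimension three. They showed that a small deformation of Folland-Stein class $\G^s$, $s\ge9$, is carried into a fixed linear space by a contact diffeomorphism of class $\G^{s+1}$, which depends continuously on the deformation. Their neighbourhood depends on $s$, and their theorem does not decide when two normal forms are equivalent. Our main result, Theorem~\ref{thm:slice}, is the full slice theorem. Write $\cD$ for the contact diffeomorphism group.

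\begin{quotation}\em
Let $J_0$ be any smooth strongly pseudoconvex CR structure on a compact connected $(2n+1)$-manifold. Let $G$ be its automorphism group, and let $N$ be the linear representation of $G$ on infinitesimal deformations modulo trivial ones. Then an invariant neighbourhood of the orbit of $J_0$ is equivariantly homeomorphic to $\mathcal B\times_G\cD$, for an invariant neighbourhood $\mathcal B$ of $0$ in $N$. A single map does this in $C^\infty$ and, without loss of derivatives, in every $\G^s$ with $s\ge n+2$.
\end{quotation}

For $n\geq2$ we work in the larger space of structures that need not be integrable; the integrable ones form an invariant subset. It follows that the moduli space is locally $\mathcal B/G$, and we also show that it is Hausdorff. Away from the standard sphere the slice is an open set in a linear space. At the sphere it is an open set in a $PU(n+1,1)$-invariant cone, parameterized continuously by $N$. In dimension three our range is $s\ge3$. We show that the theorem fails for $s=n+1$, and that the normal form is not a uniformly continuous function of the deformation.

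Sections 2 and 3 set up the linear theory and the group. In Section 4 we prove regularity and compactness theorems for equivalences between CR structures. Section 5 states the main results and proves them, apart from the slice at the sphere, which occupies Section 6. Section 7 contains the two negative results.

The closest earlier work, besides \cite{BD} and Bland's paper \cite{B} on $S^3$, is that of Cheng and Lee \cite{CL}. They used the Nash-Moser theorem to construct local slices for smooth structures in dimension three, embeddable or not, and the gauge condition $D^*\mu=0$ used below is theirs. On $S^3$ they avoid the noncompact isotropy group by marking the structures. Curry and Ebenfelt \cite{CE} adapted that slice to the embeddability problem. These results concern contact diffeomorphisms near the identity. Cheng and Tsai \cite{CT} proved properness in their study of spherical structures on circle bundles. Jacobowitz \cite{Ja} showed that spaces of classes of general three dimensional CR structures can fail to be Hausdorff, and that the compact aspherical ones form a Hausdorff space.

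Several methods are borrowed. Conjugating a differential operator by a diffeomorphism to make it depend smoothly on that diffeomorphism is a device of Ebin and Marsden \cite{E,EM}. The compactness theorem is of the type proved by Ferrand \cite{Fe} and Schoen \cite{Sch}, and we follow Schoen in using the scalar curvature equation. Joo \cite{Jo} applied that equation to automorphisms of a convergent sequence of structures. Section 3 reproves the parts of \cite{BD1} that we need, because our exponents are lower. The moving bump argument of Section~\ref{sec:nonuniform} is modelled on Inci's \cite{I}.

\subsection{Notation}
The manifold $M$ is compact and connected, of dimension $2n+1\ge3$, with contact form $\eta$ and cooriented contact distribution $H$. We put $Q=2n+2$, and $dV$ is the probability measure proportional to $\eta\wedge(d\eta)^n$. Balls for a fixed Carnot-Carath\'eodory distance $d$ are written $B(x,r)$. For a real function $u$ we put $d_bu=du|_H$. The contact vector field $\xi_u$ is defined by $\eta(\xi_u)=u$ and $(\xi_u\inter d\eta)|_H=-d_bu$.

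The Heisenberg group is $\Heis=\R^{2n}\times\R$ with the form $\eta_0=dt+\frac12\omega(z,dz)$, where $\omega$ is the standard symplectic form. Its left invariant fields $X_j=\partial_j-\frac12\omega(z,e_j)\partial_t$ and $T=\partial_t$ satisfy $[X_i,X_j]=-\omega_{ij}T$. We write $\delta_r$ for the dilations, $|x|$ for the Kor\'anyi gauge, and $B_r=\{|x|<r\}$. Local computations are made in \emph{adapted charts}, those in which $\eta=\eta_0$. We put $X_I=X_{i_1}\cdots X_{i_j}$ and $X^jv=(X_Iv)_{|I|=j}$. A \emph{horizontal operator of order $d$} is locally of the form $\sum_{|I|\le d}a_IX_I$.

We regard $M$ as a submanifold of a Euclidean space, and vector bundles as subbundles of trivial ones. Thus maps and sections are vector valued functions. Finally, $a\prec b$ means $a\le Cb$, and $a\asymp b$ means $a\prec b\prec a$.

\section{CR structures}

We collect here the function spaces and the linear theory.

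\subsection{Folland-Stein spaces}
For an integer $k\ge0$ and $1<p<\infty$, let $\G^{k,p}$ be the space of functions with $X_Iv\in L^p$ for $|I|\le k$. The spaces of \cite{BD} are $\G^s=\G^{s,2}$. Put $\sigma(k,p)=k-Q/p$. We say that $(k,p)$ \emph{dominates} $(j,r)$ if $k\ge j$ and $\sigma(k,p)\ge\sigma(j,r)$. In that case $\G^{k,p}_\loc\subset\G^{j,r}_\loc$, compactly if both inequalities are strict. Functions in $\G^{k,p}$ are H\"older continuous for $d$ with any exponent $\alpha\in(0,1)$ such that $\alpha\le\sigma(k,p)$. For these facts see \cite{F,FS}.

We fix an arbitrary $q\in(Q/2,Q)$ and put
\[
\sigma_0=\sigma(2,q)\in(0,1),\qquad q^*=Qq/(Q-q)>Q .
\]
A pair $(k,p)$ is \emph{admissible} if it dominates $(2,q)$. All pairs $(s,2)$ with $s\ge n+2$ are admissible. Any pair with $k\ge2$ and $kp>Q$ is admissible for a suitable $q$.

\begin{lemma}\label{lem:products}
The following hold locally.
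\begin{enumerate}
\item[(a)] If $(a,p)$ and $(b,r)$ dominate $(c,t)$, and $\sigma(c,t)<\sigma(a,p)+\sigma(b,r)$, then multiplication $\G^{a,p}\times\G^{b,r}\to\G^{c,t}$ is bounded.
\item[(b)] If $\sigma(k,p)>0$, then $\G^{k,p}$ acts by multiplication on every space that it dominates, and composition on the left with a smooth function is a smooth operation on $\G^{k,p}$.
\item[(c)] If $\sigma(k,p)>0$, there is $\alpha>0$ with $\|v\circ\delta_r-v(0)\|_{k,p;B_1}\prec r^\alpha\|v\|_{k,p;B_2}$ for $r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in\G^{a,p}$, then $X^iv\in L^e$ with $Q/e=(i-\sigma(a,p))_+$, except that any finite $e$ is to be taken when $i=\sigma(a,p)$. The Leibniz rule and H\"older's inequality give (a), and hence the first part of (b). If $\sigma(k,p)>0$, then $X^iv\in L^{kp/i}$ for $1\le i\le k$. With the chain rule this gives the rest of (b). It also gives $\|X^i(v\circ\delta_r)\|_{L^p(B_1)}\prec r^{i\sigma(k,p)/k}\|v\|_{k,p}$, and (c) follows from this and H\"older continuity.
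\end{proof}

For admissible $(k,p)$, with $\sigma=\sigma(k,p)$, we choose $\hat p$ so that
\begin{equation}\label{eq:phat}
\max(0,\sigma-1)<\sigma(k-1,\hat p)<\sigma .
\end{equation}
Then $\G^{k,p}$ embeds compactly in $\G^{k-1,\hat p}$, which acts by multiplication on $\G^{j,p}$ for $j<k$.

\subsection{Rockland operators}
A horizontal operator of order $d$, with matrix coefficients, is \emph{Rockland} if each frozen principal part $\sum_{|I|=d}a_I(x)X_I$ is injective on smooth vectors in every nontrivial irreducible unitary representation of $\Heis$. Sub-Laplacians are examples, and so is $v\mapsto X^dv$. A Rockland operator $L$ with smooth coefficients has a properly supported left parametrix $E$ of order $-d$ in the Heisenberg calculus \cite[Theorem A]{DH}. Thus $EL-I$ is smoothing. Operators of order zero are bounded on $L^p$ (see \cite{FS,F}), so $E$ maps $\G^{j,p}_\loc$ continuously to $\G^{j+d,p}_\loc$.

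\begin{lemma}\label{lem:rough}
Let $L=\sum_{|I|=d}a_IX_I$ be Rockland on an open set $\Omega\subset\Heis$, with coefficients in $\G^{m,r}_\loc$, $\sigma(m,r)>0$. Suppose that $(m,r)$ dominates $(j,t)$, which dominates $(j_0,t_0)$. If $f\in\G_\loc^{j_0+d,t_0}\cap\G_\loc^{j+d-1,t}$ and $Lf\in\G^{j,t}_\loc$, then $f\in\G^{j+d,t}_\loc$, and
\[
\|f\|_{j+d,t;\Omega_1}\prec\|Lf\|_{j,t;\Omega_2}+\|f\|_{j+d-1,t;\Omega_2}\qquad(\Omega_1\Subset\Omega_2\Subset\Omega).
\]
The constant is uniform if the coefficients stay bounded in $\G^{m,r}_\loc$ and the frozen operators stay in a compact set of Rockland operators.
\end{lemma}

\begin{proof}
Translate and dilate about a given point. By Lemma~\ref{lem:products}(c) we may assume that $L=L_0+L_1$, where $L_0$ is a constant Rockland operator and the coefficients of $L_1$ are as small as we like in $\G^{m,r}(B_2)$. Write $EL_0=I+S$ with $S$ smoothing. Take $\chi,\chi'\in C_c^\infty(B_1)$ with $\chi'=1$ near the support of $\chi$. Then $v=\chi f$ satisfies
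\[
v+\chi'EL_1v=\chi'ELv-\chi'Sv\in\G^{j+d,t}.
\]
On functions supported in $\overline B_1$, the operator $\chi'EL_1$ has norm less than $1/2$ in both $\G^{j_0+d,t_0}$ and $\G^{j+d,t}$. The Neumann series gives the regularity and the estimate. Finitely many operators $L_0$ suffice for the uniform statement.
\end{proof}

\subsection{Deformation tensors}
By a \emph{structure} we mean a complex structure $J$ on $H$ such that $d\eta(\cdot,J\cdot)$ is symmetric and positive definite. The integrable ones are the strongly pseudoconvex CR structures on $(M,H)$, and for $n=1$ all are integrable. Let $\cJ^{k,p}\subset\G^{k,p}(\operatorname{End}H)$ be the space of structures of class $\G^{k,p}$.

Fix a smooth structure $J_0$. Let $\Def$ be the bundle of complex linear maps $\phi:H_{(0,1)}\to H_{(1,0)}$ for which $d\eta(\phi\,\cdot,\cdot)$ is symmetric. Structures correspond to sections of $\Def$ of pointwise operator norm less than one, the $(0,1)$ bundle of $\phi$ being $\{W-\phi W\}$. We identify a structure with its \emph{deformation tensor} $\phi$, so that $J_0$ is $0$.

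Differentiating the pull-back of $J_0$ by the flow of $\xi_u$ gives the tensor $Du=\bdb\xi_u$. This is a horizontal operator of order one in $\xi_u$, and of order two in $u$. In a unitary frame its principal part $D_0$ is $u\mapsto c\,\bar Z_\alpha\bar Z_\beta u$, with a constant $c\neq0$. In every irreducible unitary representation, the complexification of $D_0$ satisfies
\begin{equation}\label{eq:korn}
\sum_{i,j}\|X_iX_ju\|^2\le C_n\|D_0u\|^2 .
\end{equation}
Indeed, $\|D_0u\|^2$ is a multiple of $\sum\|\bar Z_\alpha\bar Z_\beta u\|^2+\|Z_\alpha Z_\beta u\|^2$. For characters the inequality is clear. In an infinite dimensional representation, either the $Z_\alpha$ or the $\bar Z_\alpha$ are creation operators, after scaling. They contribute $\langle(\mathcal N+n)(\mathcal N+n+1)u,u\rangle$, with $\mathcal N$ the number operator, and this controls the left side.

Let $D^*$ be the formal adjoint of $D$ for the real $L^2$ inner products. By \eqref{eq:korn} the self-adjoint operator $D^*D$ is Rockland. Hence $\fg=\ker D$ is a finite dimensional space of smooth functions, and $D^*D:\G^{j+4,p}\cap\fg^\perp\to\G^{j,p}\cap\fg^\perp$ is an isomorphism. For $k\ge2$ we obtain
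\[
\G^{k,p}(\Def)=D\G^{k+2,p}\oplus N^{k,p},\qquad N^{k,p}=\{\mu\in\G^{k,p}(\Def):D^*\mu=0\}.
\]
The elements of $N^{k,p}$ are called \emph{normal forms}. The projection $P=I-D(D^*D)^{-1}D^*$ onto them is $L^2$-orthogonal, and
\begin{equation}\label{eq:P}
\|\psi-P\psi\|_{k,p}\prec\|D^*\psi\|_{k-2,p}.
\end{equation}

Let $G$ be the automorphism group of $J_0$. It acts linearly on tensors by pull-back, preserving pointwise inner products and the range of $D$. So it acts linearly on the quotient by that range. On $N^{k,p}$ this action is $v\cdot g=Pg^*v$.

\section{Folland-Stein contact diffeomorphisms}

In this section $(k,p)$ is admissible. For $p=2$ and $k+1\ge2n+4$, the group structure and the chart are due to Bland and Duchamp \cite{BD1}.

\subsection{Composition and inversion}
Let $F$ be a continuous map between contact manifolds of dimension $2n+1$, with components in $\G^{k+1,p}_\loc$. Its horizontal differential $A=dF|_H$ is continuous. Suppose that $A$ takes values in $H$, so that $F^*\eta=\lambda\eta$. In adapted charts write $F=(f,\tau)$. Then $A$ is the matrix with columns $X_jf$, and $X_j\tau=-\frac12\omega(f,X_jf)$. In particular, the regularity of $\tau$ follows from that of $f$. Differentiation gives
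\begin{equation}\label{eq:contact}
\omega(X_if,X_jf)=\lambda\omega_{ij},\qquad X_j\lambda=\omega(X_jf,Tf).
\end{equation}
Thus $\lambda=\lambda_F$ is a quadratic function of $A$. We call $F$ a \emph{contact map} if $\lambda>0$, and put $F^*J=A^{-1}(J\circ F)A$. A sequence of contact maps is \emph{bounded} in $\G^{k+1,p}$ if the components are locally bounded in that norm and $1/\lambda$ is locally bounded. Let $\cD^{k+1,p}$ be the space of bijective contact maps of $M$.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item[(a)] A contact map is locally a bi-Lipschitz homeomorphism with Jacobian $\lambda^{n+1}$. Its local inverses are contact maps of the same class.
\item[(b)] Let $(k+1,p)$ dominate $(j,r)$. For injective contact maps $F$, the operation $(v,F)\mapsto v\circ F$ preserves $\G^{j,r}_\loc$, is continuous, and preserves boundedness. Moreover $\cD^{k+1,p}$ is a topological group acting continuously on $\cJ^{k,p}$.
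\item[(c)] Let $F_i$ be a bounded sequence of injective contact maps converging locally uniformly to $F$. Then $F$ is a contact map. If $v_i\to v$ in $\G^{k,p}_\loc$, then $v_i\circ F_i\to v\circ F$ in $\G^{k,p}_\loc$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F$ sends horizontal curves to horizontal curves, so it is locally Lipschitz. If $x_i\to x$ and $r_i\to0$, the maps $y\mapsto\delta_{1/r_i}(F(x_i)^{-1}F(x_i\delta_{r_i}y))$ have horizontal differentials tending to $A(x)$. They therefore converge locally uniformly to an automorphism of $\Heis$. It follows that $F$ is bi-Lipschitz near $x$, and it is open by invariance of domain. It lies in the Euclidean space $W^{1,q^*}_\loc$, so the change of variables formula holds with Jacobian $\lambda\det A=\lambda^{n+1}$.

The inverse is Lipschitz, so it too preserves horizontal curves. For smooth $v$, and by density for $v\in\G^{1,r}$, we obtain
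\begin{equation}\label{eq:chain}
X_j(v\circ F)=\sum_iA^i_j\,(X_iv)\circ F,\qquad X_j(v\circ F^{-1})=(Y_jv)\circ F^{-1},
\end{equation}
where $Y_j=\sum_i(A^{-1})^i_jX_i$. Iterating the second formula and using Lemma~\ref{lem:products}(b) shows that $F^{-1}$ is of class $\G^{k+1,p}$.

Composition is continuous in $L^r$ under uniform convergence of injective maps with Jacobians bounded below. Now (b) follows from \eqref{eq:chain} by induction on $j$. In (c) we have $A_i\to A$ in $\G^{k-1,\hat p}_\loc$, by \eqref{eq:phat}, and the same induction applies up to order $k$.
\end{proof}

\subsection{A chart at the identity}

\begin{lemma}\label{lem:chart}
There is a homeomorphism $\Psi$ from a neighbourhood of $0$ in $\G^{k+2,p}(M,\R)$ onto a neighbourhood of $\id$ in $\cD^{k+1,p}$. It is smooth as a map into vector valued $\G^{k+1,p}$ functions, and $d\Psi_0(u)=\xi_u$. Its inverse is the restriction of a smooth map given by a formula independent of $(k,p)$.
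\end{lemma}

\begin{proof}
Give $\mathcal Y=d_b\G^{k+1,p}+\G^{k+1,p}(H^*)$ the quotient norm. It is a Banach space inside $\G^{k,p}(H^*)$. We claim that $a\,d_bb\in\mathcal Y$ for $a,b\in\G^{k+1,p}$. This bilinear map is then bounded, by the closed graph theorem.

We may assume that $a$ is supported in a small adapted ball. On a larger ball solve $\sum X_i^2v=\sum X_i(aX_ib)$ with $v\in\G^{k+1,p}_\loc$. Put $w_j=aX_jb-X_jv$ and $w_0=aTb-Tv$. Then $\sum X_iw_i=0$, and
\begin{align*}
X_iw_0-Tw_i&=X_ia\,Tb-Ta\,X_ib\in\G^{k-1,p},\\
X_iw_j-X_jw_i+\omega_{ij}w_0&=X_ia\,X_jb-X_ja\,X_ib\in\G^{k,p}.
\end{align*}
The first line gives $\sum X_i^2w_0\in\G^{k-2,p}$. Hence $w_0\in\G^{k,p}_\loc$ and $Tw_i\in\G^{k-1,p}_\loc$. The second line then gives
\[
\sum_iX_i^2w_j=\sum_iX_i(X_iw_j-X_jw_i)-\sum_i\omega_{ij}Tw_i\in\G^{k-1,p}_\loc ,
\]
so $w=(w_1,\dots,w_{2n})\in\G^{k+1,p}_\loc$. If $\chi$ is a cutoff equal to $1$ on the support of $a$, then $a\,d_bb=d_b(\chi v)+\chi w-v\,d_b\chi$. This proves the claim.

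Write $\eta$ as a finite sum $\sum a_l\,db_l$ with $a_l,b_l$ smooth, and let $\exp$ be a Riemannian exponential map. By the claim, $\beta(\xi)=(\exp\circ\,\xi)^*\eta|_H$ is a smooth map from $\G^{k+1,p}(TM)$ to $\mathcal Y$. Its differential at $0$ is $\xi\mapsto d_b(\eta(\xi))+\xi\inter d\eta$. This is onto $\mathcal Y$, with kernel $\{\xi_u:u\in\G^{k+2,p}\}$. The operator
\[
\ell(\xi)=(1+d_b^*d_b)^{-1}\bigl(\eta(\xi)-d_b^*(\xi\inter d\eta)\bigr)\in\G^{k+2,p}
\]
satisfies $\ell(\xi_u)=u$. So $(\ell,\beta)$ is a local diffeomorphism at $0$, and we put $\Psi(u)=\exp\circ\,(\ell,\beta)^{-1}(u,0)$. A contact map near $\id$ is a covering of degree one, hence bijective.
\end{proof}

\begin{remark}\label{rem:conjugate}
Let $L$ be a horizontal operator of order $d\ge1$ with smooth coefficients. For $h=\Psi(u)$ put $L_hv=(L(v\circ h^{-1}))\circ h$. By \eqref{eq:chain}, $L_h=\sum(a_I\circ h)Y_I$ locally. Hence $L_h:\G^{j+d,p}\to\G^{j,p}$ depends smoothly on $u$, in operator norm, when $j+d\le k+1$.

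Write $h_*=(h^{-1})^*$. The tensor $(h_*\phi)\circ h$ is obtained pointwise from $h$, $A$ and $\phi$. So it is a smooth function of $(u,\phi)$, and near the origin
\begin{equation}\label{eq:push}
\|(h_*\phi)\circ h-\phi+Du\|_{k,p}\prec\|u\|_{k+2,p}\bigl(\|u\|_{k+2,p}+\|\phi\|_{k,p}\bigr).
\end{equation}
\end{remark}

\section{The action of the contact diffeomorphism group}

We now estimate a contact map in terms of the two structures that it relates. The pair $(k,p)$ is admissible. Maps are defined on an open set $\Omega\subset M$, with values in $M$, the standard sphere, or $\Heis$.

\subsection{Regularity}

\begin{proposition}\label{prop:reg}
There is $c_n>0$ with the following property. Let $F_i$ be injective contact maps which are bounded in $\G^{3,q}$ and converge locally uniformly. Let $J_i$ be structures on the target, bounded in $\G^{k,p}_\loc$, and let $\mu_i$ be the tensor of $F_i^*J_i$. Assume one of the following:
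\begin{enumerate}
\item[(a)] $|\mu_i|\le c_n$ pointwise, and $D^*\mu_i$ is bounded in $\G^{k-2,p}_\loc$;
\item[(b)] $F_i^*J_i$ is bounded in $\G^{k,p}_\loc$.
\end{enumerate}
Then $F_i$ is bounded in $\G^{k+1,p}$. If $J_i$ and the sequence in \textup{(a)} or \textup{(b)} converge in the spaces indicated, then $F_i$ converges in $\G^{k+1,p}_\loc$.
\end{proposition}

For a constant sequence this is a regularity theorem. In particular, the stabilizer of $J_0$ in $\cD^{3,q}$ is $G$, with its $C^\infty$ topology.

\begin{proof}
It suffices to argue along subsequences. In case (b) we may then assume that $F_i^*J_i$ converges locally uniformly. Near a given point, choose a smooth reference structure agreeing with the limit at that point. This reduces (b) to (a).

\emph{Step 1: a third order system.} Drop the index $i$, and put $w=(x,A,J\circ F)$ in adapted charts. Then $\mu$ is a smooth function of $w$. Apply $X^2$ to the first equation of \eqref{eq:contact} and $X$ to the second, regarding $\lambda$ as a function of $A$ and $T$ as a commutator. Adjoin the expression for $D^*\mu$. The result is a system
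\begin{equation}\label{eq:system}
L(w)f:=\sum_{|I|=3}a_I(w)X_If=(0,0,D^*\mu)+b(w)X^2(J\circ F)+\mathcal Q(w,Xw).
\end{equation}
Here $a_I$, $b$ and $\mathcal Q$ are smooth, and $\mathcal Q$ is a polynomial of degree at most two in $Xw$.

\emph{Step 2: the system is Rockland.} Freeze $w$. Suppose that $A\zeta$ is annihilated by $L(w)$ in a nontrivial irreducible representation, and put $\zeta_j=\omega(\zeta,e_j)$. No nonzero vector is annihilated by all the $X_j$. So the first two blocks give, for a smooth vector $l$,
\[
X_i\zeta_j-X_j\zeta_i=\omega_{ij}\,l,\qquad X_jl=-T\zeta_j .
\]
If the scalar $T$ is nonzero, then $\zeta_j=-X_ju$ with $u=T^{-1}l$. If $T=0$, then the $X_j$ are scalars, not all zero. In that case $l=0$, and again $\zeta_j=-X_ju$ for some $u$.

The variation of $J'=A^{-1}JA$ produced by $A\zeta$ is the commutator $[J',X\zeta]$. The third block therefore reads $D_0^*D_\mu u=0$. Here $D_\mu$ is a second order operator whose coefficients depend smoothly on the frozen value of $\mu$, and it equals $D_0$ at $\mu=0$. By \eqref{eq:korn},
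\[
0=\operatorname{Re}\langle D_\mu u,D_0u\rangle\ge(1-C|\mu|)\|D_0u\|^2 ,
\]
with $C$ depending only on $n$. For $c_n$ small this forces $u=0$.

\emph{Step 3: bounds.} Suppose that $F$ is bounded in $\G^{m+1,r}$, where $(m,r)$ is admissible, and put $\sigma=\sigma(m,r)$. Let $(m',r')$ be dominated by $(k,p)$, with
\[
m\le m'\le m+1,\qquad\sigma\le\sigma(m',r')<\sigma+\sigma_0 .
\]
By Lemma~\ref{lem:group}(b), $J\circ F$ is bounded in $\G^{m',r'}_\loc$. Since $\sigma(m',r')<2\sigma$, Lemma~\ref{lem:products} bounds the right side of \eqref{eq:system} in $\G^{m'-2,r'}_\loc$. Lemma~\ref{lem:rough} then bounds $F$ in $\G^{m'+1,r'}$.

Finitely many such steps lead from $(2,q)$ to $(k,p)$. At each level $m<k$, raise $\sigma$ to $\min(\sigma(k,p),m-1)$, and then raise $m$ with $\sigma$ fixed. At level $k$, raise $\sigma$ to $\sigma(k,p)$.

\emph{Step 4: convergence.} Let $F$ be the limit. By Lemma~\ref{lem:group}(c), $J_i\circ F_i$ converges in $\G^{k,p}_\loc$. The sequence $w_i$ is bounded in $\G^{k,p}_\loc$ and converges to $w$ in $\G^{k-1,\hat p}_\loc$. By \eqref{eq:phat} and Lemma~\ref{lem:products}, the right side of \eqref{eq:system} converges in $\G^{k-2,p}_\loc$, and $(L(w_i)-L(w))f_i\to0$ there. So $L(w)f_i$ converges in $\G^{k-2,p}_\loc$. Since $f_i$ converges in $\G^{k,p}_\loc$, Lemma~\ref{lem:rough} completes the proof.
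\end{proof}

\subsection{The conformal factor}
Put $\gamma_J=d\eta(\cdot,J\cdot)$. The sub-Laplacian is $\Delta_J=\sum X_i\gamma_J^{ij}X_j$ in an adapted chart. Let $\kappa_J$ be the scalar curvature of the Tanaka-Webster connection of $(J,\eta)$, as extended by Tanno to nonintegrable structures. By \cite{T}, the scalar curvature of $(J,u^{2/n}\eta)$ is $u^{-1-2/n}(-b_n\Delta_Ju+\kappa_Ju)$, with a constant $b_n>0$.

\begin{lemma}\label{lem:identities}
The curvature $\kappa_J$ is bounded in $L^q_\loc$ when $J$ is bounded in $\G^{2,q}_\loc$. Let $F$ be a contact map of class $\G^{3,q}$, and put $J'=F^*J$ and $u=\lambda^{n/2}$. Then
\begin{gather}
-b_n\Delta_{J'}u+\kappa_{J'}u=(\kappa_J\circ F)\lambda u,\label{eq:yamabe}\\
XA=\mathcal C(A,J',J\circ F)\cdot\bigl(X\lambda,\,XJ',\,X(J\circ F)\bigr),\label{eq:first}
\end{gather}
where $\mathcal C$ is a smooth matrix valued function.
\end{lemma}

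\begin{proof}
For \eqref{eq:yamabe} we need only check that the smooth identity survives at this regularity. Take an orthonormal frame $e_1,\dots,e_{2n}$ of $H$ with $e_{n+j}=Je_j$, and let $e_0$ be the Reeb field. Let $c_{ij}^l$ and $c_{0j}^l$ be the horizontal components of the brackets. By the Koszul formula, the scalar curvature is a universal expression that is linear in $e_m(c_{ij}^l)$ and $c_{0j}^l$ and quadratic in $c_{ij}^l$. As an element of $L^q$, it depends continuously on the frame and on the multiple of $\eta$, both taken in $\G^{2,q}$. This proves the first assertion and extends Tanno's formula by density.

Now use the frame $e_j'=A^{-1}(e_j\circ F)$ for $(J',\lambda\eta)$. Equations \eqref{eq:contact} say that $F^*d\eta=d(\lambda\eta)$. So $e_j'(v\circ F)=(e_jv)\circ F$ for $0\le j\le2n$ and smooth $v$, and by density for $v\in\G^{2,q}$. Applying brackets to coordinate functions gives $c'=c\circ F$. Hence the curvature of $(J',\lambda\eta)$ is $\kappa_J\circ F$, which is \eqref{eq:yamabe}.

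Put $S_{ijl}=\gamma_{J\circ F}(X_iX_jf,X_lf)$. Differentiating $\gamma_{J\circ F}(X_jf,X_lf)=\lambda(\gamma_{J'})_{jl}$ expresses $S_{ijl}+S_{ilj}$ in the form \eqref{eq:first}. Also $S_{ijl}-S_{jil}=-\omega_{ij}\gamma_{J\circ F}(Tf,X_lf)$, and \eqref{eq:contact} expresses $Tf$ through $X\lambda$. These two combinations determine $S$.
\end{proof}

We shall use the following interior estimate. It holds for $v\in\G^{2,q}_\loc$, uniformly for $J'$ bounded in $\G^{2,q}_\loc$:
\begin{equation}\label{eq:interior}
\|v\|_{2,q;\Omega_1}\prec\|\Delta_{J'}v\|_{L^q(\Omega_2)}+\|v\|_{L^\infty(\Omega_2)}.
\end{equation}
To prove it, first bound $Xv$ in $L^2$ by Caccioppoli's inequality. The first order coefficients of $\Delta_{J'}$ are bounded in $L^{q^*}$. If $Xv$ is bounded in $L^r$, then Lemma~\ref{lem:rough} bounds $v$ in $\G^{2,t}$, with $1/t=\max(1/q,1/r+1/q^*)$. Until $t=q$, this lowers $1/r$ by $1/Q-1/q^*>0$, so finitely many steps suffice.

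\begin{lemma}\label{lem:bounds}
Let $F_i$ be locally uniformly bounded injective contact maps of class $\G^{3,q}$. Suppose that $J_i$ and $F_i^*J_i$ are bounded in $\G^{2,q}_\loc$, and that $\log\lambda_i$ is locally bounded. Then $F_i$ is bounded in $\G^{3,q}$.
\end{lemma}

\begin{proof}
Since $|A|\asymp\lambda^{1/2}$, both $A$ and $A^{-1}$ are locally bounded. By \eqref{eq:yamabe} and \eqref{eq:interior}, $\lambda$ is bounded in $\G^{2,q}_\loc$. By \eqref{eq:chain}, $(XJ)\circ F$ is bounded in $\G^{1,q}_\loc\subset L^{q^*}_\loc$. So \eqref{eq:first} bounds $A$ in $\G^{1,q^*}_\loc$. That space acts by multiplication on $\G^{1,q}_\loc$, and \eqref{eq:first} now bounds $A$ in $\G^{2,q}_\loc$.
\end{proof}

We recall the following result from \cite{CDG}. Suppose that $(\gamma^{ij})$ is bounded and uniformly positive, and that $V\in L^q$, $q>Q/2$. Then weak solutions of $\sum X_i\gamma^{ij}X_ju=Vu$ are H\"older continuous. Nonnegative solutions on $B(x,2r)$ satisfy Harnack's inequality on $B(x,r)$, with a constant controlled by the ellipticity and by $r^{2-Q/q}\|V\|_{L^q(B(x,2r))}$.

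For $F\in\cD^{3,q}$ let $\nu_F$ be the probability measure $\lambda_F^{n+1}dV$. Thus $\nu_F(\Omega)$ is the volume of $F(\Omega)$.

\begin{lemma}\label{lem:harnack}
Let $J$ and $F^*J$ range over a bounded subset of $\cJ^{2,q}$. There are $v_0,r_0>0$ such that, if $r\le r_0$ and $\nu_F(B(x,4r))<v_0$, then $\sup_{B(x,r)}\lambda\prec\inf_{B(x,r)}\lambda$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\le4r^{-2}$ on $B(x,2r)$. A change of variables gives
\[
\int_{B(x,2r)}|\kappa_J\circ F|^q\lambda^q\le(4r^{-2})^{q-Q/2}\int_M|\kappa_J|^q .
\]
So Harnack's inequality applies to \eqref{eq:yamabe} with a uniform constant.

In general, let $y$ maximize $(4r-d(x,y))\lambda(y)^{1/2}$ on the closure of $B(x,4r)$. If the maximum is at most $4$, we are in the first case. Otherwise put $\rho=\lambda(y)^{-1/2}$. Then $B(y,2\rho)\subset B(x,4r)$, and $\lambda\le4\rho^{-2}$ on $B(y,2\rho)$. By the first case $\lambda\asymp\rho^{-2}$ on $B(y,\rho)$. So $\nu_F(B(y,\rho))$ has a uniform positive lower bound, which we take as $v_0$.
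\end{proof}

\subsection{Compactness}
A structure in $\cJ^{k,p}$ is \emph{standard} if it is the pull-back of the usual structure on $S^{2n+1}$ by a bijective contact map of class $\G^{3,q}$. By Proposition~\ref{prop:reg}, that map is then of class $\G^{k+1,p}$.

\begin{theorem}\label{thm:compact}
Let $F_i\in\cD^{3,q}$. Suppose that $J_i$ and $J_i'=F_i^*J_i$ are bounded in $\cJ^{2,q}$ and converge uniformly to $J$ and $J'$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] The $F_i$ are bounded in $\G^{3,q}$ and converge uniformly to some $F\in\cD^{3,q}$ with $F^*J=J'$.
\item[(b)] The measures $\nu_{F_i}$ converge to the Dirac mass at a point $a$, and the images of compact subsets of $M\setminus\{a\}$ shrink to a point. After translating and dilating in an adapted chart at that point, the maps $F_i$ are bounded in $\G^{3,q}$ and converge locally uniformly on $M\setminus\{a\}$, and the target structures converge in $\G^{2,q}_\loc(\Heis)$. Both $J$ and $J'$ are standard.
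\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\nu_{F_i}\to\nu$ weakly. Suppose that $\nu$ has no atom of mass at least $v_0$. Since $M$ is connected and $\nu_{F_i}(M)=1$, Lemma~\ref{lem:harnack} gives $\lambda_i\asymp1$. The $F_i$ are then uniformly bi-Lipschitz, and (a) follows from Lemma~\ref{lem:bounds}.

Suppose now that $\nu(\{a\})\ge v_0$, and use an adapted chart centred at $a$. Given a small $\eps>0$, we have $\nu_{F_i}(B_{2r}\setminus B_{r/2})<\eps$ for each small $r$ and all large $i$. Cover the connected set $\partial B_r$ by a bounded number of balls whose radius is a small multiple of $r$. Lemma~\ref{lem:harnack} gives $\lambda_i^{1/2}r\prec\eps^{1/Q}$ on them. So $F_i(\partial B_r)$ lies in a coordinate ball $B'$ of diameter $O(\eps^{1/Q})$.

As $M\setminus B'$ is connected, one side of $\partial B_r$ is mapped into $B'$. It is not $B_r$, whose image has volume at least $v_0/2$. Hence the images of compact subsets of $M\setminus\{a\}$ shrink, and we may assume that they tend to a point $b$. In particular $\nu$ is the Dirac mass at $a$.

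Fix $x_0\ne a$ and put $\rho_i=\lambda_i(x_0)^{1/2}$. By Lemma~\ref{lem:harnack}, $\lambda_i\asymp\rho_i^2$ locally on $M\setminus\{a\}$, and $\rho_i\to0$. In an adapted chart at $b$ put $\tilde F_i=\delta_{1/\rho_i}(F_i(x_0)^{-1}F_i)$. By Lemma~\ref{lem:products}(c), the rescaled target structures converge in $\G^{2,q}_\loc$ to the constant structure $J(b)$. By Lemma~\ref{lem:bounds}, a subsequence of $\tilde F_i$ converges to a contact map $E$ with $E^*J(b)=J'$. This is a local homeomorphism and a locally uniform limit of injective maps, so it is injective, by degree theory. Through the Cayley transform, we regard $E$ as a map from $M\setminus\{a\}$ into the standard sphere.

We remove the singularity at $a$. The image of a small punctured neighbourhood of $a$ omits an open set. Using a Cayley transform with its pole in that set, we may regard $E$ near $a$ as a bounded injective map into flat $\Heis$. Then $u=\lambda_E^{n/2}$ lies in $L^{2Q/(Q-2)}$, and $b_n\Delta_{J'}u=\kappa_{J'}u$ away from $a$. There are cutoffs vanishing on shrinking neighbourhoods of $a$ whose gradients are bounded in $L^Q$ and tend to zero in $L^2$. With these, Caccioppoli's inequality gives $Xu\in L^2$, and $u$ is a weak solution across $a$. So $u$ is H\"older continuous and $u(a)>0$.

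Apply \eqref{eq:interior} to $(u-u(a))\circ\delta_r$ on a fixed annulus. Its $\G^{2,q}$ norm is $O(r^\alpha)$ for some $\alpha>0$. Summing over dyadic $r$ gives $u\in\G^{2,q'}$ near $a$, whenever $Q/2<q'\le q$ and $2-Q/q'<\alpha$. The map $E$ is Lipschitz, so it extends continuously to $a$. As in Lemma~\ref{lem:bounds}, equation \eqref{eq:first} shows that the extension is a contact map of class $\G^{3,q'}$. Proposition~\ref{prop:reg}, with $q'$ in place of $q$, shows that it is of class $\G^{3,q}$.

Thus $E:M\to S^{2n+1}$ is a covering, hence bijective, and $J'$ is standard. No subsequence of $F_i^{-1}$ satisfies (a), so $J$ is standard too.
\end{proof}

From now on, $k=\infty$ refers to smooth objects with the $C^\infty$ topology.

\begin{corollary}\label{cor:hausdorff}
Let $(k,p)$ be admissible, or let $k=\infty$. Then $\cJ^{k,p}/\cD^{k+1,p}$ is Hausdorff, and the action on the set of nonstandard structures is proper.
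\end{corollary}

\begin{proof}
Let $J_i\to J$ and $F_i^*J_i\to J'$. In case (a) of the theorem, $F_i$ converges in $\cD^{k+1,p}$ by Proposition~\ref{prop:reg}. This proves properness. In both cases $J$ and $J'$ are equivalent, so the orbit relation is closed. The quotient map is open, so the quotient is Hausdorff.
\end{proof}

\section{Normal forms and slices}

The linear theory suggests solving $D^*(h_*\phi)=0$ for $h$. This equation is not differentiable in $h$, because it involves $\phi\circ h^{-1}$. After composition with $h$ it becomes smooth. We solve it once, in $\G^{2,q}$, and Proposition~\ref{prop:reg} supplies all higher regularity. Theorem~\ref{thm:compact} then deals with diffeomorphisms far from the identity.

\subsection{Statement of the theorems}

\begin{theorem}[Normal form]\label{thm:normal}
Let $J_0$ be any smooth structure. There are an open neighbourhood $U$ of $0$ in $\G^{2,q}(\Def)$ and a ball $V$ about $0$ in $\G^{4,q}\cap\fg^\perp$ such that the following hold, with $\cW=\Psi(V)$.
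\begin{enumerate}
\item[(a)] Each $\phi\in U$ is uniquely of the form $\phi=h_\phi^*\mu_\phi$, with $h_\phi\in\cW$ and $D^*\mu_\phi=0$.
\item[(b)] For every admissible $(k,p)$, and for $k=\infty$, the map $\phi\mapsto(h_\phi,\mu_\phi)$ is continuous from $U\cap\G^{k,p}$ to $\cD^{k+1,p}\times N^{k,p}$.
\item[(c)] For admissible $(k,p)$, the maps $\phi\mapsto\Psi^{-1}(h_\phi)\in\G^{k+2,p}$ and $\phi\mapsto\mu_\phi\circ h_\phi\in\G^{k,p}$ are smooth near $0\in\G^{k,p}$, and
\[
\|\mu_\phi\circ h_\phi-P\phi\|_{k,p}\prec\|\phi\|_{k,p}^2 .
\]
\end{enumerate}
\end{theorem}

If $J_0$ is standard, we identify $M$ with the sphere and take the usual contact form. Otherwise $G$ is compact, by Corollary~\ref{cor:hausdorff}, and we average $\eta$ to make it $G$-invariant.

\begin{theorem}[Slice theorem]\label{thm:slice}
Let $J_0$ be any smooth structure on $M$. There are a $G$-invariant open neighbourhood $\mathcal B$ of $0$ in $N^{2,q}$ and a map $\Sigma:N^{2,q}\to\G^{2,q}(\Def)$, with
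\[
P\Sigma(v)=v,\qquad\Sigma(v\cdot g)=g^*\Sigma(v)\quad(g\in G),
\]
such that the following hold for every admissible $(k,p)$ and for $k=\infty$.
\begin{enumerate}
\item[(a)] $\Sigma$ maps $N^{k,p}$ continuously into $\G^{k,p}(\Def)$. For finite $k$, $\|\Sigma(v)\|_{k,p}\prec\|v\|_{k,p}$.
\item[(b)] Put $\mathcal B^{k,p}=\mathcal B\cap N^{k,p}$. The map $(v,F)\mapsto F^*\Sigma(v)$ induces a homeomorphism from
\[
\mathcal B^{k,p}\times_G\cD^{k+1,p}=\bigl(\mathcal B^{k,p}\times\cD^{k+1,p}\bigr)\big/\bigl((v,F)\sim(v\cdot g,\,g^{-1}F)\bigr)
\]
onto an open neighbourhood of the orbit of $J_0$ in $\cJ^{k,p}$.
\end{enumerate}
If $J_0$ is not standard, then $\Sigma$ is the inclusion.
\end{theorem}

Dividing by $\cD^{k+1,p}$ gives the following.

\begin{corollary}
The class of $J_0$ has a neighbourhood in the Hausdorff space $\cJ^{k,p}/\cD^{k+1,p}$ that is homeomorphic to $\mathcal B^{k,p}/G$. The automorphism group of the structure $\Sigma(v)$ is the stabilizer of $v$ in $G$.
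\end{corollary}

\subsection{Construction of the normal form}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\Pi$ be the orthogonal projection onto $\fg$. For $h=\Psi(u)$ put
\[
\Phi(u,\phi)=(D^*h_*\phi)\circ h=(D^*)_h\bigl((h_*\phi)\circ h\bigr).
\]
By Remark~\ref{rem:conjugate}, this is a smooth map $\G^{k+2,p}\times\G^{k,p}\to\G^{k-2,p}$ near the origin. Its differential there is $(u,\phi)\mapsto D^*\phi-D^*Du$. The implicit function theorem, for $(k,p)=(2,q)$, gives a unique solution $u\in V$ of $(I-\Pi)\Phi(u,\phi)=0$ for each $\phi\in U$.

For this solution, $v=\Phi(u,\phi)$ lies in $\fg$. Since $\fg$ is orthogonal to the range of $D^*$,
\[
0=\int v\,D^*h_*\phi\,dV=\int(v\circ h)\,v\,\lambda_h^{n+1}dV .
\]
The right side is a positive definite form on the finite dimensional space $\fg$ when $V$ is small. So $v=0$, which proves (a).

Shrink $U$ so that $|\mu_\phi|\le c_n$. Proposition~\ref{prop:reg}(a), applied to $h_\phi^{-1}$, and Lemma~\ref{lem:group} give (b). For (c), apply the implicit function theorem in $\G^{k,p}$. By uniqueness it produces the same solution, and the derivative of $u$ at $0$ is $(D^*D)^{-1}D^*$. The estimate follows from \eqref{eq:push}.
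\end{proof}

\begin{lemma}\label{lem:transversal}
If $h\in\cD^{3,q}$ is close to $\id$, there is $\gamma\in G$ with $h\gamma\in\cW$. It can be chosen so that $\gamma\to\id$ as $h\to\id$.
\end{lemma}

\begin{proof}
For $v\in\fg$ let $\gamma_v\in G$ be the time one map of $\xi_v$. The continuous maps $v\mapsto\Pi\Psi^{-1}(h\gamma_v)$ are defined on a small closed ball in $\fg$. As $h\to\id$, they converge uniformly to a smooth map that fixes $0$ and has the identity as its differential there. By degree theory they have zeros tending to $0$.
\end{proof}

Existence of normal forms, without loss of derivatives, also holds for any other linear normalization. This is not needed later.

\begin{proposition}
Let $(k,p)$ be admissible, and let $\mathcal K:\G^{k,p}(\Def)\to\G^{k+2,p}(M,\R)$ be bounded and linear. For small $\phi$ there is $u$, with $\|u\|_{k+2,p}\prec\|\phi\|_{k,p}$, such that $\Psi(u)^*\phi$ is in the range of $I-D\mathcal K$.
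\end{proposition}

\begin{proof}
Put $\chi(u)=\Psi(u)^*\phi-Du$. The pull-back is a smooth function of $u$ and $\phi\circ\Psi(u)$, so $\|\chi(u)\|_{k,p}\prec\|\phi\|_{k,p}+\|u\|_{k+2,p}^2$. Hence $u\mapsto-\mathcal K\chi(u)$ preserves a closed ball of radius $C\|\phi\|_{k,p}$.

Suppose that $u_i\to u$ weakly in this ball. Every weak limit of $\Psi(u_i)$ is a contact map, and it equals $\Psi(u)$ because $\ell$ is linear. The horizontal differentials converge uniformly, so $\chi(u_i)\to\chi(u)$ weakly. The ball is weakly compact and metrizable, and the Schauder-Tychonoff theorem gives a fixed point. For it, $\Psi(u)^*\phi=(I-D\mathcal K)\chi(u)$.
\end{proof}

In the embeddable three dimensional case, take $\mathcal K\chi=\eta(\pi_{\mathrm{Re}}\mathcal P\chi)$, in the notation of \cite[Section 5]{BD}. The estimates proved there for these linear operators apply for all $s\ge3$. So the normal form $i\bdb Y+\psi$ of \cite{BD} also exists in that range.

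\subsection{Reduction of the slice theorem}\label{sec:reduction}
In both cases we shall construct $\Sigma$ satisfying (a), and choose $\mathcal B$ so that each element of $\cS=\Sigma(\mathcal B)$ is a $G$-translate of a normal form $\mu\in U$ with $|\mu|\le c_n$. Proposition~\ref{prop:reg}(a) then gives:
\begin{enumerate}
\item[(R)] If $\psi\in\cS$, $F\in\cD^{3,q}$ and $F^*\psi\in\G^{k,p}$, then $F\in\cD^{k+1,p}$ and $\psi\in\G^{k,p}$.
\end{enumerate}
It remains to prove two statements, the second for finite $k$.
\begin{enumerate}
\item[(I)] If $\psi,\psi'\in\cS$, $F\in\cD^{3,q}$ and $F^*\psi'=\psi$, then $F\in G$.
\item[(II)] If $\phi_i\to\psi\in\cS$ in $\G^{k,p}$, then $\phi_i=F_i^*\psi_i$ for large $i$, where $\psi_i\in\cS$ and $F_i\to\id$ in $\cD^{k+1,p}$. Consequently $\psi_i\to\psi$.
\end{enumerate}
Indeed, the map in (b) is continuous, it is injective by (I), and it is open by (II). For smooth $\phi_i$, the maps $F_i$ are smooth by (R). By (I), those obtained for different $k$ differ by elements of $G$ tending to $\id$. So (II) follows for $k=\infty$.

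\begin{proof}[Proof of Theorem~\ref{thm:slice} for nonstandard $J_0$]
Here $G$ commutes with $D$ and $D^*$. Let $\Sigma$ be the inclusion, and let $\mathcal B$ be a small ball for a $G$-invariant norm. Statement (II) follows from Theorem~\ref{thm:normal}(b).

If (I) failed for every radius, there would be normal forms $\mu_i,\mu_i'\to0$ and maps $F_i\notin G$ with $F_i^*\mu_i'=\mu_i$. By Corollary~\ref{cor:hausdorff}, a subsequence of $F_i$ converges to an element of $G$. Lemma~\ref{lem:transversal} gives $g_i\in G$ with $F_ig_i\in\cW$. Now $(F_ig_i)^*\mu_i'=g_i^*\mu_i$ is a normal form in $U$. Uniqueness in Theorem~\ref{thm:normal}(a) gives $F_ig_i=\id$, a contradiction.
\end{proof}

\section{The standard sphere}

Let $M=S^{2n+1}$ and $G=PU(n+1,1)$. The space of normal forms is invariant under pull-back by $U(n+1)$, but the definition of $D^*$ is not invariant under $G$. There is one such gauge condition for each point of the ball $\Ball=G/U(n+1)$. We shall attach to each nontrivial infinitesimal deformation a centre in $\Ball$, and impose the gauge condition belonging to that centre.

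Let $o$ be the origin of $\Ball\subset\C^{n+1}$. Cayley coordinates identify $M$ minus a point $\infty$ with $\Heis$, and the dilations then belong to $G$. Normalize the hyperbolic distance by $\dist(o,\delta_Ro)=|\log R|$, and put $R(g)=e^{\dist(o,go)}$. Then $g\in U(n+1)\,\delta_{R(g)}\,U(n+1)$, and
\begin{equation}\label{eq:poisson}
\lambda_g(x)=\frac{1-|y|^2}{|1-\langle x,y\rangle|^2},\qquad y=g^{-1}o .
\end{equation}
In this section $\|\psi\|$ is the $U(n+1)$-invariant norm on $\G^{2,q}(\Def)$ given by the $L^q$ norm of $(\psi,\nabla_b\psi,\nabla_b^2\psi)$. Put
\[
[\psi]=\inf_w\|\psi+Dw\|\asymp\|P\psi\|,\qquad m(\psi)=\inf_{g\in G}[g^*\psi].
\]
The supremum norm is $G$-invariant, so $\|P\psi\|_{L^2}\prec m(\psi)$. In particular $m(\psi)>0$ if $P\psi\ne0$. Since $G$ preserves the range of $D$, a change of variables shows that
\begin{equation}\label{eq:weight}
D^*(\lambda_g^{n+1}g^*\mu)=0\qquad\text{for every normal form }\mu .
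\end{equation}

\subsection{Growth along orbits}

\begin{lemma}\label{lem:growth}
Let $(k,p)$ be admissible, and put $\sigma=\sigma(k,p)$. Let $\mu\in N^{k,p}$, $g\in G$ and $R=R(g)$. Then
\begin{enumerate}
\item[(a)] $\|g^*\mu\|\prec R^{\sigma_0}\|\mu\|$;
\item[(b)] $\|g^*\mu\|_{k,p}\prec\|Pg^*\mu\|_{k,p}+R^\sigma\|\mu\|$;
\item[(c)] if $\|\mu\|\le C_0\,m(\mu)$, then $R^\sigma\|\mu\|\prec\|Pg^*\mu\|_{k,p}$, with a constant depending on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g=\delta_R$. In the left invariant frame, $g^*\mu=\mu\circ\delta_R$. Cover $M$ by the ball $B_{2/R}$, the annuli $\{r/2<|x|<2r\}$ with $r=2^j/R\le2$, $j\ge1$, and the cap $\{|x|>1/2\}\cup\{\infty\}$. Assign to these pieces the sizes $1/R$, $r$ and $1$.

(a) By Lemma~\ref{lem:products}(c), applied at $\infty$, the norm of $\delta_L^*\mu$ on the cap is $O(\|\mu\|)$ for all $L\ge1$. Rescaling shows that $g^*\mu$ has norm $O(r^{-\sigma_0}\|\mu\|)$ on a piece of size $r$. Now sum over the pieces.

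(b) Put $\psi=g^*\mu$ and $\rho=1/R+d(\cdot,0)$. In \eqref{eq:poisson} we have $|1-\langle x,y\rangle|\asymp\rho^2$, and $\nabla_b\langle x,y\rangle=O(\rho)$. Hence $|\nabla_b^j\lambda_g|\prec\rho^{-j}\lambda_g$. By \eqref{eq:weight},
\[
\|D^*\psi\|_{k-2,p}\prec\sum_{j=1}^k\|\rho^{-j}\nabla_b^{k-j}\psi\|_{L^p}.
\]
Let $\theta>0$. On a piece of size $r$, rescaled interpolation bounds each term by $\theta\|\psi\|_{k,p}+C_\theta r^{-\sigma}\|\psi\|_{L^\infty}$, the first norm being taken on a slightly larger piece. Summing $p$-th powers gives
\[
\|D^*\psi\|_{k-2,p}\le C\theta\|\psi\|_{k,p}+C_\theta'R^\sigma\|\mu\| .
\]
Insert this in \eqref{eq:P} and take $\theta$ small.

(c) Suppose that $\|\mu_i\|=1$, $m(\mu_i)\ge1/C_0$ and $R_i^{-\sigma}\|Pg_i^*\mu_i\|_{k,p}\to0$. The map $w\mapsto Dw(0)$ is onto the fibre of $\Def$, and we fix a linear right inverse with smooth values. Use it to form $\chi_i=Pg_i^*\mu_i+Dw_i$ with $\chi_i(0)=0$. Then $\|\chi_i\|_{k,p}=o(R_i^\sigma)$, and $\|\chi_i\|\prec R_i^{\sigma_0}$ by (a).

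Put $\tilde\chi_i=g_{i*}\chi_i=\chi_i\circ\delta_{1/R_i}$. H\"older continuity and scaling give
\[
|\tilde\chi_i(x)|\prec|x|^{\sigma_0}\ \text{ on }\Heis,\qquad X^k\tilde\chi_i\to0\ \text{ in }L^p_\loc(\Heis).
\]
So $\tilde\chi_i$ is precompact in $\G^{k,p}_\loc(\Heis)$, and every limit is a polynomial bounded by $C|x|^{\sigma_0}$. As $\sigma_0<1$, the limit is zero. We have $dV\asymp(1+|x|)^{-2Q}dx$, so dominated convergence gives $\tilde\chi_i\to0$ in $L^2(M)$.

Now $\tilde\chi_i=\mu_i+Du_i$ with $u_i\perp\fg$, and this decomposition is orthogonal. Hence $Du_i\to0$, and so $u_i\to0$, in $L^2$. Also $D^*Du_i=D^*\tilde\chi_i\to0$ in $L^q_\loc(\Heis)$. The parametrix gives $u_i\to0$ in $\G^{4,q}_\loc(\Heis)$. Thus $\mu_i\to0$ in $\G^{2,q}$ away from $\infty$, and by compactness in $\G^{1,q}(M)$.

Take Cayley coordinates with origin at the point $\infty$, and let $\gamma$ be the dilation by a fixed $r<1$ in these coordinates. Only the second derivatives near that origin contribute to $\limsup\|\gamma^*\mu_i\|$, which is therefore $O(r^{\sigma_0})$. Since $r$ is arbitrary, $m(\mu_i)\to0$, a contradiction.
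\end{proof}

\subsection{The centre of a deformation}
Suppose that $P\psi\ne0$. Define a continuous function on $\Ball$ by $f_\psi(go)=\log[g^*\psi]$. Choose $g_0$ with $[g_0^*\psi]\le2m(\psi)$. Lemma~\ref{lem:growth}(a),(c), applied to $Pg_0^*\psi$, gives
\[
|f_\psi(x)-\log m(\psi)-\sigma_0\dist(x,g_0o)|\le C_1,
\]
with $C_1$ independent of $\psi$. The weight $W_\psi=(\log m(\psi)+C_1+2-f_\psi)_+$ is uniformly bounded. It is at least $1$ on the unit ball about $g_0o$, and it vanishes outside a ball of fixed radius. The \emph{centre} $c(\psi)$ is its centre of mass \cite{K}, the minimum point of the uniformly convex function
\[
y\longmapsto\int_\Ball\dist(y,x)^2\,W_\psi(x)\,d\mathrm{vol}(x).
\]
It depends only on $P\psi$, and $c(g^*\psi)=g^{-1}c(\psi)$. It lies within a bounded distance of $g_0o$, so
\begin{equation}\label{eq:cone}
|f_\psi(x)-\log m(\psi)-\sigma_0\dist(x,c(\psi))|\le C_2 .
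\end{equation}

\begin{lemma}\label{lem:centre}
There is $L_0$ such that, if $|f_\psi-f_{\psi'}|\le\theta\le1$ on the ball of radius $L_0$ about $c(\psi)$, then $\dist(c(\psi),c(\psi'))\prec\theta$. In particular $c$ is continuous.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cone} to both tensors along the geodesic from $c(\psi)$ to $c(\psi')$. This bounds $\min(L_0,\dist(c(\psi),c(\psi')))$ independently of $L_0$. For $L_0$ large, both weights are therefore supported in the given ball, and both infima are attained there. So the weights differ by at most $2\theta$. The gradients of the two convex functions then differ by $O(\theta)$ on that ball, and uniform convexity gives the estimate.
\end{proof}

A normal form $\mu$ is \emph{balanced} if $\mu=0$ or $c(\mu)=o$. By \eqref{eq:cone}, balanced normal forms satisfy $\|\mu\|\prec m(\mu)$. Define
\[
\Sigma(0)=0,\qquad\Sigma(v)=g_*Pg^*v\quad\text{where }go=c(v).
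\]
This does not depend on $g$, because $U(n+1)$ commutes with $P$. It is equivariant, $P\Sigma(v)=v$, and its image consists of the $G$-translates of balanced normal forms. Lemma~\ref{lem:growth}(b),(c) gives $\|\Sigma(v)\|_{k,p}\prec\|v\|_{k,p}$, and hence continuity at $0$. Continuity elsewhere follows from that of $c$. This proves Theorem~\ref{thm:slice}(a).

Combining the last estimate with Theorem~\ref{thm:normal}(c), we get
\begin{equation}\label{eq:gap}
\|\mu_\psi\|_{k,p}\asymp\|\psi\|_{k,p}\qquad\text{for $\psi\in\Sigma(N^{k,p})$ with $\|\psi\|_{k,p}$ small.}
\end{equation}
We take $\mathcal B=\{v\in N^{2,q}:m(v)<\eps\}$, with $\eps$ small. This set is open and invariant. It remains to prove (I) and (II) of Section~\ref{sec:reduction}.

\subsection{Comparison with the nonlinear action}

\begin{lemma}\label{lem:recentre}
Fix $L>0$. Let $\mu\ne0$ be a sufficiently small normal form, and let $g\in G$ satisfy $t:=\dist(o,go)\le L$. Put $\psi=g^*\mu$ and $\mu'=\mu_\psi$. Then, with constants depending on $L$:
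\begin{enumerate}
\item[(a)] $\|\Psi^{-1}(h_\psi)\|_{4,q}\prec t\|\mu\|$, and $|f_{\mu'}-f_\psi|\prec t\|\mu\|$ within distance $2L+L_0$ of $o$.
\item[(b)] If $\dist(o,c(\mu))\le L$, then $\dist(g\,c(\mu'),c(\mu))\prec t\|\mu\|$.
\item[(c)] If $\dist(o,c(\mu))\le L/2$, then $\mu'$ is balanced for some transvection $g$ with $t\le2\dist(o,c(\mu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove that, for any small $\psi$ and $h=\Psi(u)$, and for $\gamma$ in a compact subset of $G$,
\begin{equation}\label{eq:lipschitz}
\bigl|[\gamma^*h_*\psi]-[\gamma^*\psi]\bigr|\prec e:=\|u\|_{4,q}\bigl(\|u\|_{4,q}+\|\psi\|\bigr).
\end{equation}
Given $w\in\G^{4,q}$, put $\dot h=d\Psi_u(w)$. It differs from $\xi_w$ by $O(\|u\|_{4,q}\|w\|_{4,q})$ in $\G^{3,q}$. Differentiating the contact condition and using \eqref{eq:chain} shows that $\dot h\circ h^{-1}$ is a contact vector field of class $\G^{3,q}$. So it equals $\xi_{w'}$ for some $w'\in\G^{4,q}$. Apply Remark~\ref{rem:conjugate} to the first order operator $\bdb$. This gives
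\[
\|(Dw')\circ h-Dw\|_{2,q}\prec\|u\|_{4,q}\|w\|_{4,q}.
\]

Choose $w_0\perp\fg$ minimizing $\|\gamma^*(\psi+Dw_0)\|$, so that $\|w_0\|_{4,q}\prec\|\psi\|$. Take $w=w_0+u$ above. By \eqref{eq:push},
\[
(h_*\psi+Dw')\circ h=\psi+Dw_0+O(e)\quad\text{in }\G^{2,q}.
\]
The norm $\|\gamma^*\cdot\|$ is the $L^q$ norm of a second order horizontal operator, whose coefficients are bounded in $C^\infty$. Also $\lambda_h=1+O(\|u\|_{4,q})$. Remark~\ref{rem:conjugate} and a change of variables therefore give $\|\gamma^*(h_*\psi+Dw')\|\le[\gamma^*\psi]+O(e)$. This is half of \eqref{eq:lipschitz}. The other half follows on replacing $(h,\psi)$ by $(h^{-1},h_*\psi)$, since $h^{-1}-\id=(\id-h)\circ h^{-1}$ has norm $O(\|u\|_{4,q})$.

Now let $\psi=g^*\mu$. We have $\lambda_g=1+O(t)$ in $C^\infty$, so \eqref{eq:weight} and \eqref{eq:P} give $\|\psi-P\psi\|\prec t\|\mu\|$. Since $h_{P\psi}=\id$, Theorem~\ref{thm:normal}(c) gives the first estimate in (a). The second follows from \eqref{eq:lipschitz}, because $[\gamma^*\psi]\asymp\|\mu\|$. Lemma~\ref{lem:centre} then gives (b).

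For (c), let $g_x$ be the transvection taking $o$ to $x$. By (b), the continuous map $x\mapsto g_x\,c(\mu_{g_x^*\mu})$ preserves the closed ball of radius $2\dist(o,c(\mu))$ about $o$, provided that $\mu$ is small. Brouwer's theorem gives a fixed point, and there $c(\mu_{g_x^*\mu})=o$.
\end{proof}

\begin{lemma}\label{lem:balanced}
A sufficiently small normal form that is standard is zero. Every sufficiently small nonstandard $\phi\in\G^{2,q}(\Def)$ is equivalent to a balanced normal form of norm $O(\|\phi\|)$.
\end{lemma}

\begin{proof}
Let $\beta_i=E_i^*0$ be normal forms tending to $0$. After composing $E_i$ on the left with an element of $G$, we may assume that it sends three fixed points to $0$, $\infty$ and a point of $\partial B_1$. This excludes case (b) of Theorem~\ref{thm:compact}. By Proposition~\ref{prop:reg}, a subsequence converges to an element of $G$. Lemma~\ref{lem:transversal} gives $g_i\in G$ with $E_i^{-1}g_i\in\cW$. Since $0=(E_i^{-1}g_i)^*\beta_i$, uniqueness of the normal form of $0$ gives $\beta_i=0$. This proves the first assertion.

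For the second, consider the infimum of $[\mu]$ over normal forms equivalent to $\phi$. It is $O(\|\phi\|)$, and it is positive by Corollary~\ref{cor:hausdorff}. Choose $\mu$ attaining it within a factor of $2$. Fix $L>2(2C_2+\log4)/\sigma_0$. If $\phi$ is small, Lemma~\ref{lem:recentre}(a) gives $[\mu]\le2[\mu_{g^*\mu}]\le4[g^*\mu]$ whenever $\dist(o,go)\le L$. By \eqref{eq:cone} this forces $\dist(o,c(\mu))\le L/2$. Now apply Lemma~\ref{lem:recentre}(c).
\end{proof}

\subsection{Equivalences between balanced normal forms}

\begin{lemma}\label{lem:two}
Let $\beta_i$ be normal forms in a sufficiently small fixed ball of $N^{2,q}$. Suppose that $\beta_i=E_i^*\phi_i=E_i'^*\phi_i'$, where $\phi_i,\phi_i'\to0$ in $\G^{2,q}$. Suppose also that $\nu_{E_i}$ and $\nu_{E_i'}$ do not tend to the same Dirac mass along any subsequence. Then $\|\beta_i\|\to0$.
\end{lemma}

\begin{proof}
Pass to a subsequence for which $\beta_i$ converges weakly and the conclusion of Theorem~\ref{thm:compact} holds for both $E_i$ and $E_i'$. The weak limit is a small standard normal form, so it is zero. Near each point of $M$, one of the two sequences of maps, rescaled if necessary, is bounded and has convergent target structures. Since $D^*\beta_i=0$, Proposition~\ref{prop:reg}(a) shows that it converges in $\G^{3,q}$ there. Hence $\beta_i$ converges in norm.
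\end{proof}

\begin{proof}[Proof of \textup{(I)}]
Suppose that (I) fails for every $\eps$. Then there are balanced normal forms $\mu_i,\mu_i'\to0$ and maps $E_i\notin G$ with $E_i^*\mu_i'=\mu_i$. By symmetry we may assume that $\|\mu_i'\|\le\|\mu_i\|$, and then $\mu_i\ne0$.

Fix a small $\eps_0>0$. Put $\Ent(E)=\int\log\lambda_E\,d\nu_E$, and let $g_i$ minimize $\Ent(E_ig)$ over the compact set
\[
G_i=\{g\in G:R(g)^{\sigma_0}\|\mu_i\|\le\eps_0\}.
\]
Put $\psi_i=g_i^*\mu_i$, $h_i=h_{\psi_i}$ and $\beta_i=\mu_{\psi_i}$. By Lemma~\ref{lem:growth} and \eqref{eq:gap},
\begin{equation}\label{eq:size}
\|\beta_i\|\asymp\|\psi_i\|\asymp R(g_i)^{\sigma_0}\|\mu_i\| .
\end{equation}

For $a\in M$, let $\gamma_a$ be the transvection moving $o$ a unit distance towards $a$. It fixes $a$, and $\lambda_{\gamma_a}(a)<1$ by \eqref{eq:poisson}. A change of variables gives
\[
\Ent(E\gamma_a)=\Ent(E)+\int(\log\lambda_{\gamma_a})\circ\gamma_a^{-1}\,d\nu_E .
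\]
The choice of $g_i$ therefore has the following consequence.
\begin{enumerate}
\item[$(*)$] If $\nu_{E_ig_i}$ tends to the Dirac mass at $a$ along a subsequence, then $g_i\gamma_a\notin G_i$ for all large $i$ in that subsequence.
\end{enumerate}
If $\nu_{g_i}$ tends to the Dirac mass at $a$, then $g_i^{-1}o\to a$ by \eqref{eq:poisson}. In that case $\dist(g_i^{-1}o,\gamma_ao)<\dist(g_i^{-1}o,o)$ for large $i$, so $g_i\gamma_a\in G_i$. Thus $\nu_{g_i}$ and $\nu_{E_ig_i}$ never tend to the same Dirac mass.

The $h_i$ are uniformly bi-Lipschitz, so Lemma~\ref{lem:two} applies to
\[
\beta_i=(g_ih_i^{-1})^*\mu_i=(E_ig_ih_i^{-1})^*\mu_i' .
\]
It gives $\beta_i\to0$. By \eqref{eq:size}, $\psi_i\to0$, and $g_i\gamma_a\in G_i$ for all $a$ when $i$ is large. Now $(*)$ excludes case (b) of Theorem~\ref{thm:compact} for $E_ig_i$. By Proposition~\ref{prop:reg}, a subsequence of $E_ig_i$ converges in $\cD^{3,q}$ to an element of $G$.

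Using Lemma~\ref{lem:transversal}, multiply $g_i$ on the right by a convergent sequence in $G$ so that $E_ig_i\in\cW$. We still have $\psi_i=g_i^*\mu_i\to0$. By uniqueness, $h_{\psi_i}=E_ig_i$ and $\mu_{\psi_i}=\mu_i'$. The estimate \eqref{eq:size} now holds with $\beta_i=\mu_i'$. As $\|\mu_i'\|\le\|\mu_i\|$, the distances $t_i=\dist(o,g_io)$ are bounded. Both normal forms are balanced, so Lemma~\ref{lem:recentre}(b) gives $t_i\prec t_i\|\mu_i\|$. Hence $t_i=0$ for large $i$. Lemma~\ref{lem:recentre}(a) then gives $E_ig_i=\id$, a contradiction.
\end{proof}

\subsection{Openness}
We fix $\eps$ so that (I) holds and Lemma~\ref{lem:recentre} applies, with $L=1$, near every nonzero balanced element of $\cS$.

\begin{proof}[Proof of \textup{(II)}]
First let $\psi\ne0$. After translating by $G$, we may assume that $\psi$ is a balanced normal form. By Theorem~\ref{thm:normal}(b), we may replace $\phi_i$ by $\mu_i=\mu_{\phi_i}$. Then $c(\mu_i)\to o$. Lemma~\ref{lem:recentre}(c) gives $g_i\to\id$ such that the normal form of $g_i^*\mu_i$ is balanced. Since $g_i^*\mu_i\to\psi$ in $\G^{k,p}$, a second application of Theorem~\ref{thm:normal}(b) proves (II) at $\psi$.

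At $\psi=0$ we use a continuity argument. Choose $\eps_1$ so that every $\psi\in\Sigma(N^{k,p})$ with $\|\psi\|_{k,p}\le\eps_1$ lies in $\cS\cap U$ and satisfies \eqref{eq:gap}. For $\delta$ much smaller than $\eps_1$, put
\begin{align*}
\cO&=\{\beta\in N^{k,p}:0<\|\beta\|_{k,p}<\delta\},\\
\cO'&=\{\beta\in\cO:\beta=\mu_\psi\text{ for some }\psi\in\cS\text{ with }\|\psi\|_{k,p}\le\eps_1\}.
\end{align*}
The space $N^{k,p}$ is infinite dimensional, by Lemma~\ref{lem:bumps} below. So $\cO$ is connected, and $\cO'$ is nonempty by \eqref{eq:gap}.

\emph{The set $\cO'$ is open.} Let $\beta_i\to\beta=\mu_\psi\in\cO'$. Then $0<\|\psi\|_{k,p}\prec\delta$ and $h_\psi^*\beta_i\to\psi$. By the first case, $(h_\psi F_i^{-1})^*\beta_i=\psi_i\in\cS$, with $F_i\to\id$ and $\psi_i\to\psi$. Lemma~\ref{lem:transversal} gives $\gamma_i$, in a fixed compact subset of $G$, with $h_\psi F_i^{-1}\gamma_i\in\cW$. For large $i$ we have $\|\gamma_i^*\psi_i\|_{k,p}\le C\delta\le\eps_1$, and $\beta_i$ is the normal form of $\gamma_i^*\psi_i$.

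\emph{The set $\cO'$ is closed in $\cO$.} Let $\beta_i=\mu_{\psi_i}\in\cO'$ tend to $\beta\in\cO$. By Lemma~\ref{lem:balanced} and (R), $\beta=F^*\psi'$ with $0\neq\psi'\in\cS$ and $F\in\cD^{k+1,p}$. By the first case, $\beta_i=F_i^*\psi_i'$ with $\psi'_i\in\cS$, $F_i\to F$ and $\psi_i'\to\psi'$. Then $\psi_i=(F_ih_{\psi_i})^*\psi_i'$, so $F_ih_{\psi_i}\in G$ by (I). These elements have bounded conformal factors, so a subsequence converges in $G$. Along it, $\psi_i$ converges in $\G^{k,p}$ to some $\psi\in\cS$, and $\beta=\mu_\psi\in\cO'$.

Thus $\cO'=\cO$. If $\phi_i\to0$ in $\G^{k,p}$, then $\mu_{\phi_i}=\mu_{\psi_i}$ for large $i$, where $\psi_i\in\cS$ and $\psi_i\to0$ by \eqref{eq:gap}. Take $F_i=h_{\psi_i}^{-1}h_{\phi_i}$. This proves (II), and completes the proof of Theorem~\ref{thm:slice}.
\end{proof}

\section{Sharpness}

We return to an arbitrary smooth structure $J_0$, and use an adapted chart at a point $x_0$ in which $J_0(x_0)$ is the usual complex structure.

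\subsection{The critical exponent}
If $kp\le Q$, small tensors in $\G^{k,p}$ can be unbounded, and then they do not define structures. Requiring uniform smallness as well does not rescue the theorem at the endpoint.

\begin{proposition}
Let $kp=Q$; for example, let $(k,p)=(n+1,2)$. There are smooth contact diffeomorphisms $F_j$ such that $F_j\to\id$ uniformly, $F_j^*J_0\to J_0$ uniformly and in $\G^{k,p}$, and $\|F_j\|_{k+1,p}\to\infty$. Hence the conclusion of Theorem~\ref{thm:slice} fails for $\G^{k,p}\cap C^0$.
\end{proposition}

\begin{proof}
Work first on flat $\Heis$. Cut off the generating function of the dilations to get a contact flow $h_t$, supported in $B_1$, with $h_t=\delta_{e^t}$ on $B_{1/4}$ for small $t>0$. The tensor $h_t^*0$ is $O(t)$ in $C^\infty$ and vanishes on $B_{1/4}$. The $z$-component of $h_t$ has derivatives of order $k+1$ whose $L^p$ norm on $B_1\setminus B_{1/4}$ is at least $ct$.

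Put $h^{(l)}=\delta_{4^{-l}}h_t\delta_{4^l}$ and $F=h^{(0)}\circ\dots\circ h^{(j-1)}$. On $B_{4^{-l}}\setminus B_{4^{-l-1}}$, for $l<j$, we have $F=\delta_{e^{lt}}\circ h^{(l)}$. On $B_{4^{-j}}$ the map $F$ is a dilation. The top order norms are scale invariant, because $kp=Q$. Therefore
\[
\|F^*0\|_{L^\infty}\prec t,\qquad\|F^*0\|_{k,p}\prec tj^{1/p},\qquad\|X^{k+1}f\|_{L^p}\ge ct\,e^{(j-1)t}.
\]
Take $t=j^{-\alpha}$ with $1/p<\alpha<1$. Transfer $F$ to $M$ after conjugating it by a dilation $\delta_r$. As $r\to0$, the rescaled structure $J_0$ converges smoothly to the flat one. So a sufficiently small $r=r_j$ gives the required $F_j$.

A homeomorphism as in Theorem~\ref{thm:slice}(b) would give $g_j\in G$ with $g_jF_j\to\id$ in $\G^{k+1,p}$. Then $g_j\to\id$ uniformly, hence smoothly. So $F_j$ would be bounded in $\G^{k+1,p}$, a contradiction.
\end{proof}

\subsection{Dependence on the deformation}\label{sec:nonuniform}
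Let $(k,p)$ be admissible.

\begin{lemma}\label{lem:bumps}
There are smooth tensors $\psi_i$, with supports shrinking to $x_0$, such that $\|\psi_i\|_{k,p}=1$ and $\|\psi_i-P\psi_i\|_{k,p}\to0$. In particular, $N^{k,p}$ is infinite dimensional.
\end{lemma}

\begin{proof}
On flat $\Heis$ write $Z=Z_1$. For a tensor whose only nonzero component is $\psi_{\bar1\bar1}=w$, the function $D_0^*\psi$ is a multiple of $\operatorname{Re}(\bar cZ^2w)$. The conjugate operators $Z^2\bar Z^2$ and $\bar Z^2Z^2$ are polynomials in $Z\bar Z$ and $T$. So they commute, and their product is real. Hence $w=ic\,\bar Z^4Z^2v$, for a suitable real $v\in C_c^\infty$, gives a nonzero compactly supported solution of $D_0^*\psi=0$.

Use $w\circ\delta_{1/r}$ as the component of a tensor in a smooth unitary frame for $J_0$ that agrees with the flat frame at $x_0$, and normalize it in $\G^{k,p}$. The second order coefficients of $D^*-D_0^*$ vanish at $x_0$, so $\|D^*\psi\|_{k-2,p}=O(r)$. Let $r\to0$ and apply \eqref{eq:P}. The normal forms $P\psi_i$ tend weakly to zero while their norms tend to one, which proves the last assertion.
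\end{proof}

\begin{proposition}
The map $\phi\mapsto\mu_\phi$ is not uniformly continuous, for the $\G^{k,p}$ norm, on any neighbourhood of $0$ in $\G^{k,p}(\Def)$. In particular it is not $C^1$ near $0$.
\end{proposition}

\begin{proof}
Choose a smooth $u\perp\fg$ with $u(x_0)\ne0$. Fix a small $\eps>0$. For $0<t<\eps$, put $\phi_i=\eps\psi_i$ and $\phi_i'=\eps\psi_i+tDu$. By Theorem~\ref{thm:normal}(c) and its proof,
\[
h_{\phi_i'}(x_0)-h_{\phi_i}(x_0)=t\bigl(\xi_u(x_0)+O(\eps)\bigr).
\]
Moreover, for $\phi=\phi_i$ or $\phi=\phi_i'$, as $i\to\infty$,
\[
\mu_\phi=\eps\,\psi_i\circ h_\phi^{-1}+O(\eps^2)+o(1)\quad\text{in }\G^{k,p}.
\]
The two leading terms have norm comparable to $\eps$. The maps $h_\phi$ are uniformly Lipschitz, so for fixed $t$ and large $i$ these terms have disjoint supports. Thus $\|\mu_{\phi_i}-\mu_{\phi_i'}\|_{k,p}\ge c\eps$, with $c$ independent of $t$, whereas $\|\phi_i-\phi_i'\|_{k,p}=O(t)$.
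\end{proof}

\end{document}
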